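\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Local Temperatures in Quantum Chains: Domain Walls and the Optimal Length Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a chain of quantum subsystems in a canonical state at temperature $T$, assuming only that
neighbors interact with strength at most $J$. We ask how wide a margin a group of subsystems needs
for its interior to be described, to accuracy $\delta$ in trace distance, by the canonical state of
the isolated group at the same temperature. We prove that $\xi\ln(3/\delta)$ sites suffice, where
$\xi$ depends on $J/k_BT$ alone and equals $[\frac12+o(1)]\,e^{2J/k_BT}$ at low temperature.
Correlations decay exponentially on the same scale, and the state of separated groups factorizes in
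trace norm. The classical Ising chain attains this length, so that both its exponent and its
prefactor are optimal. The bounds need no translation invariance and are independent of the
dimensions and internal Hamiltonians of the subsystems.
\end{abstract}

\maketitle

% ---------------------------------------------------------------------------
\section{Introduction}

In thermodynamics, every part of a body in equilibrium has the temperature of the whole. For small
parts this statement needs justification, because their coupling to the rest cannot be ignored. How
much of a quantum system must be kept before it can be treated as a thermal system in its own right?

Hartmann, Mahler and Hess posed this question for chains with nearest neighbor interactions
\cite{HMH}. They divided the chain into groups and asked when the global canonical state is close to
a product of canonical group states. Using a central limit theorem for the diagonal elements of the
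density matrix, they estimated a minimal group size for several models and found that it grows as the
temperature falls. Their criterion does not bound the distance between the two states.

Finer measurements can in fact tell a group from its canonical state however large the group is,
since the edges remain coupled to the environment \cite{Ferraro}. The established remedy is to
disregard a margin at the edges and compare the states on the remaining core
\cite{Ferraro,Kliesch,Hernandez}. The necessary margin is controlled by the decay of correlations
\cite{Kliesch,Capel}, and Kliesch et al.\ bounded it on general lattices above a threshold
temperature \cite{Kliesch}.

For chains, two kinds of results hold at all temperatures. The first is exponential decay. Araki
proved it for correlations in translation invariant chains \cite{Araki}. It has been extended to the
mutual information \cite{Bluhm}, to inhomogeneous chains \cite{Bergamaschi}, and to interactions with
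exponential tails \cite{Scandi}. To our knowledge, these works do not determine how the decay length
grows with $\beta=1/k_BT$. Results of the second kind control the temperature dependence but give a
stretched exponential. Kimura and Kuwahara bounded correlations at distance $n$ by
$O(e^{-\sqrt{n/\xi'}})$ with $\xi'=e^{O(\beta)}$ \cite{Kimura}. Rouz\'e and Stilck Fran\c{c}a obtained
this form for arbitrary on-site terms, with
$\xi'=O[(1+\beta J_{\rm int})^2e^{8\beta J_{\rm int}}]$, where $J_{\rm int}$ is their measure of the
interaction strength (Theorem 5.2 of \cite{Rouze}).

Here we determine the optimal length. For all chains with interactions of norm at most $J$, we prove
exponential decay with
\begin{equation}\label{intro}
\xi=\left[\tfrac12+o(1)\right]e^{2\beta J}\qquad(\beta J\to\infty).
\end{equation}
This is asymptotically the correlation length of the classical Ising chain, and it therefore cannot
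be improved.

We use the following convention. The \emph{core} of a group is what remains after $n$ sites are
removed at each end. The group has the local temperature $T$ to accuracy $\delta$ if the global state
and the canonical state of the isolated group, both at temperature $T$, have trace distance at most
$\delta$ on the core. We write $n_{min}(T,\delta)$ for the smallest margin that guarantees this for
every group in every chain with interactions bounded by $J$.

Like Refs.~\cite{Kimura,Rouze,Scandi}, we remove bonds by means of Hastings' quantum belief
propagation \cite{Hastings}. We also use two classical ideas: Birkhoff's bound on contraction in terms
of cross ratios \cite{Birkhoff}, and the balance between the energy and the entropy of a domain wall
\cite{Landau,Simon}. Two steps are new. One is a recursion in which each truncation error is
proportional to the signal that is left, so that errors do not accumulate. The other is a sharp domain
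wall bound for arbitrary noncommuting chains, where no order parameter is available.

Section \ref{general} develops the general theory and ends with the main result. Section \ref{ising}
shows that Ising chains saturate it, and section \ref{conclusion} discusses its scope. The locality
estimates and the domain wall bound are proved in the appendices.

% ---------------------------------------------------------------------------
\section{General Theory\label{general}}

The system is a finite open chain with Hamiltonian
\begin{equation}\label{ham}
H=\sum_i H_i+\sum_i I_i,\qquad \|I_i\|\le J,
\end{equation}
where $H_i$ acts on site $i$ and the bond $I_i$ acts on sites $i$ and $i+1$. The $H_i$ are arbitrary,
and so are the finite dimensions of the sites. We may therefore merge any interval of sites into a
single site without leaving the class (\ref{ham}). Rings are treated at the end of this section.

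We set $\hbar=1$ and measure energies in units of $k_BT$. The canonical state is then $\rho=e^{-H}/Z$,
and $\|I_i\|\le K$, where
\begin{equation}
K=\max(1,\beta J),\qquad v=6K .
\end{equation}
We write $\bra O\ket=\Tr(\rho O)$, and $\sigma(O)=\Tr(\sigma O)$ for any other state $\sigma$. All
constants implied by $O(\cdot)$ are absolute.

\subsection{Thermal State with One Bond Removed}

For each bond $I_b$ there is an operator $\eta$ with \cite{Hastings,Capel}
\begin{equation}\label{qbp}
e^{-H}=\eta\,e^{-(H-I_b)}\,\eta^\dagger .
\end{equation}
For every $r\ge1$ it has an approximation $\eta_r$ that acts on the window $[b-r+1,b+r]$ and depends
only on the terms of $H$ inside this window. These operators satisfy
\begin{equation}\label{qbpbounds}
\|\eta^{\pm1}\|,\ \|\eta_r^{\pm1}\|\le e^{K/2},\qquad
\|\eta-\eta_r\|\le\epsilon_r\equiv2e^{3K/2-r/v}
\end{equation}
(see appendix \ref{app_local}). In particular, $e^{-K}\le\eta_r^\dagger\eta_r\le e^K$.

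\subsection{Influence of the Environment}

Take two chains with sites $0,\dots,N$ that are identical except for site $0$ and the bond $I_0$. Site
$0$ represents the environment, and its dimension may differ between the chains. Primes refer to the
second chain. Let $A$ and $A'$ act on the respective sites $0$, and let $F$ and $G$ act on the sites
$\ge n$, where $n\ge1$. We require
\begin{equation}\label{class}
1\le A,A',G\le e^{2K},\qquad -G\le F\le G,
\end{equation}
and define
\begin{equation}\label{defc}
R=\frac{\bra AF\ket}{\bra AG\ket},\qquad R'=\frac{\bra A'F\ket'}{\bra A'G\ket'},\qquad
c(n)=\sup\tfrac12|R-R'|\le1 .
\end{equation}
The supremum runs over all such chains and operators. We put $c(n)=1$ for $n\le0$. The choice $G=1$
shows that $c(n)$ bounds the trace distance, on the sites $\ge n$, between the weighted states
$\bra A\,\cdot\,\ket/\bra A\ket$ and $\bra A'\,\cdot\,\ket'/\bra A'\ket'$.

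Let $\theta(n)$ be the same supremum restricted to identical chains, so that only $A$ and $A'$ differ.
We show that a bound on $\theta$ at one distance controls $c$ at all distances. Suppose that
\begin{equation}\label{hyp}
\theta(d)\le\vartheta\qquad\text{with}\qquad\tfrac34\le\vartheta<1-e^{-3K}
\end{equation}
for some $d\ge1$, and set $r_0=\lceil120K^2\rceil$ and $L=d+2r_0-1$.

For $n>L$ we remove the bond $b=n-d-r_0\ge r_0$ from both chains. Let $\gamma$ be the canonical state
of their common right piece $[b+1,N]$. Let $\omega,\omega'$ be the canonical states of the left
pieces, weighted with $A,A'$ and restricted to $[1,b]$. The left pieces again form a pair of the above
type. Hence $\omega$ and $\omega'$ have trace distance at most $c(m)$ on $[m,b]$.

We insert (\ref{qbp}) into $R$ and replace $\eta$ by $\eta_r$, with $r_0\le r\le b$. This operator is
the same for both chains and commutes with $A$ and $A'$. The ratio becomes
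\begin{equation}
R_r=\frac{\omega(F_r)}{\omega(G_r)},\qquad
F_r=\Tr_{>b}\big(\gamma\,\eta_r^\dagger F\eta_r\big),\qquad
G_r=\Tr_{>b}\big(\gamma\,\eta_r^\dagger G\eta_r\big),
\end{equation}
and $R_r'$ is the same expression with $\omega'$. The operators $F_r,G_r$ act on $[b-r+1,b]$ and obey
$-G_r\le F_r\le G_r$ and $e^{-K}\le G_r\le e^{3K}$. We estimate $R-R'$ by starting from $r=r_0$ and
enlarging the window step by step.

\emph{The smallest window.} Here $\eta_{r_0}$ commutes with $F$ and $G$. For a unit vector $\phi$ on
$[b-r_0+1,b]$, the operator $A_\phi=\bra\phi|\eta_{r_0}^\dagger\eta_{r_0}|\phi\ket$ acts on
$[b+1,n-d]$ and lies between $e^{-K}$ and $e^K$. Moreover,
\begin{equation}\label{ratios}
\bra\phi|F_{r_0}|\phi\ket=\gamma(A_\phi F),\qquad \bra\phi|G_{r_0}|\phi\ket=\gamma(A_\phi G).
\end{equation}
Merge $[b+1,n-d]$ into one site. By (\ref{hyp}), the ratio of the two numbers (\ref{ratios}) stays
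within $\vartheta$ of a constant $m_0$ as $\phi$ varies. Therefore
\begin{equation}
-G_{r_0}\le\frac{F_{r_0}-m_0G_{r_0}}{\vartheta}\le G_{r_0},\qquad
e^{-K}\gamma(G)\le G_{r_0}\le e^{K}\gamma(G).
\end{equation}
After a common rescaling, these two operators satisfy (\ref{class}). Since $b-r_0+1=n-L$, we obtain
\begin{equation}\label{mainterm}
\tfrac12|R_{r_0}-R'_{r_0}|\le\vartheta\,c(n-L).
\end{equation}

\emph{Enlarging the window.} Let $r_0<r\le b$ and $c=c(b-r+1)$. By (\ref{qbpbounds}),
$\|F_r-F_{r-1}\|$ and $\|G_r-G_{r-1}\|$ are at most $\Delta=4e^{5K/2}\epsilon_{r-1}$. Interpolate
linearly from $\omega'$ to $\omega$ with a parameter $x\in[0,1]$, and from $(F_{r-1},G_{r-1})$ to
$(F_r,G_r)$ with a parameter $y\in[0,1]$. The interpolated ratio $p/q$ has $|p|\le q$ and
$q\ge e^{-K}$. The partial derivatives obey
\[
|p_x|,|q_x|\le2c\,e^{3K},\qquad |p_y|,|q_y|\le\Delta,\qquad |p_{xy}|,|q_{xy}|\le2c\,\Delta ,
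\]
so that
\[
\left|\partial_x\partial_y\frac pq\right|
=\left|\frac{p_{xy}}q-\frac{p_xq_y+p_yq_x+p\,q_{xy}}{q^2}+\frac{2p\,q_xq_y}{q^3}\right|
\le12\,e^{5K}c\,\Delta .
\]
Integration over the unit square gives
\begin{equation}\label{tail}
\tfrac12\big|(R_r-R_r')-(R_{r-1}-R_{r-1}')\big|\le48\,e^{9K-(r-1)/v}\,c(b-r+1).
\end{equation}

\emph{The remainder.} Replacing $\eta$ by $\eta_b$ changes $\eta^\dagger AF\eta$ and
$\eta^\dagger AG\eta$ by at most $2e^{9K/2}\epsilon_b$ in norm. Since $|R|\le1$ and
$\eta_b^\dagger AG\eta_b\ge e^{-K}$, we have $|R-R_b|\le4e^{11K/2}\epsilon_b$, and likewise for $R'$.
This is smaller than the right side of (\ref{tail}) at $r=b+1$, where $c(0)=1$.

Adding the three contributions yields, for $n>L$,
\begin{equation}\label{recursion}
c(n)\le\vartheta\,c(n-L)+48\,e^{9K}\sum_{j\ge1}e^{-(r_0+j-1)/v}\,c(n-L-j).
\end{equation}
Define
\begin{equation}\label{xi0}
\xi_0=\frac{L}{-\ln(\vartheta+e^{-3K})} .
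\end{equation}
Then $e^{L/\xi_0}\le4/3$, and so $\xi_0\ge L\ge2v$. Together with $r_0/v\ge20K$, this gives
\[
48\,e^{9K}\sum_{j\ge1}e^{-(r_0+j-1)/v+j/\xi_0}\le96\,v\,e^{1/6}e^{-11K}\le e^{-3K}.
\]
The inequality $c(n)\le e^{-(n-L)/\xi_0}$ is trivial for $n\le L$. By (\ref{recursion}) it now follows
inductively for all $n$. Thus (\ref{hyp}) implies
\begin{equation}\label{decay}
c(n)\le\tfrac43\,e^{-n/\xi_0}.
\end{equation}

\subsection{Contraction Across a Finite Segment}

We now establish (\ref{hyp}). For $0<\lambda<1$, the operators $B=G+\lambda F$ and $B'=G-\lambda F$
are positive. For identical chains, the logarithm of their cross ratio is
\begin{equation}\label{cross}
D\equiv\ln\frac{\bra AB\ket\bra A'B'\ket}{\bra AB'\ket\bra A'B\ket}
=2\artanh(\lambda R)-2\artanh(\lambda R').
\end{equation}
Since $|\tanh x-\tanh y|\le2\tanh(|x-y|/2)$,
\begin{equation}\label{birkhoff}
\tfrac12|R-R'|\le\lambda^{-1}\tanh(|D|/4).
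\end{equation}

The bounds on $A$ and $A'$ give $|D|\le4K$. Letting $\lambda\to1$, we find $\theta(1)\le\tanh K$. With
$d=1$ and $\vartheta=\tanh K$ one has $L\le242K^2$ and $1-\vartheta-e^{-3K}\ge1.39\,e^{-2K}$. At every
temperature, (\ref{decay}) therefore holds with
\begin{equation}\label{crude}
\xi_0\le175\,K^2e^{2K}.
\end{equation}

This already has the optimal exponent. The factor $K^2$ arises because only one bond in each step of
length $L$ has been used. The optimal prefactor requires all of them. For large $K$ we take
\begin{equation}\label{scales}
\ell=\lceil K^6\rceil,\qquad s=\lceil K^5\rceil,\qquad k=\lceil20\ln^2K\rceil,\qquad d=\ell+2s+2k,
\end{equation}
and $\lambda=1-e^{-2K}$. Multiplying $B$ and $B'$ by $e^{2K}$ leaves $D$ unchanged and places all four
operators between $1$ and $e^{5K}$. Appendix \ref{app_pot} shows that $D$ then equals, up to $O(1/K)$,
the corresponding expression for four partition sums with different boundary potentials. Appendix
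\ref{app_wall} bounds that expression. Since exchanging $A$ and $A'$ reverses the sign of $D$, the
outcome is
\begin{equation}\label{wall}
|D|\le4K-2\ln\ell+O(K^{-1}\ln^8K).
\end{equation}
The two leading terms have a simple meaning. Each factor in the denominator of (\ref{cross}) contains
a domain wall, which costs an energy of at most $2K$ and can sit at $\ell$ positions.

By (\ref{birkhoff}) and (\ref{wall}), condition (\ref{hyp}) holds for all sufficiently large $K$ with
\[
\vartheta=1-2\ell\,e^{-2K}\left[1+O(K^{-1}\ln^8K)\right].
\]
As $L=\ell\,[1+O(1/K)]$, the length $\ell$ cancels in (\ref{xi0}), and
\begin{equation}\label{sharp}
\xi_0=\tfrac12e^{2K}\left[1+O(K^{-1}\ln^8K)\right].
\end{equation}
From now on $\xi_0$ is the smaller of the available values (\ref{crude}) and (\ref{sharp}), and
\begin{equation}\label{defxi}
\xi=\xi_0+6v .
\end{equation}

\subsection{Correlations and Factorization}

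Let $O_-$ and $O_+$ be Hermitian operators of unit norm on the sites $\le0$ and $\ge n$. In
(\ref{defc}), choose identical chains, $G=1$, $F=O_+$, and $A,A'\propto1\pm O_-\tanh K$. Then
\[
\tfrac12(R-R')=\frac{\tanh K\,\big(\bra O_-O_+\ket-\bra O_-\ket\bra O_+\ket\big)}
{1-\bra O_-\ket^2\tanh^2K},
\]
and (\ref{decay}) gives
\begin{equation}\label{cov}
|\bra O_-O_+\ket-\bra O_-\ket\bra O_+\ket|\le2e^{-n/\xi_0}.
\end{equation}
For non-Hermitian operators the same holds with $8$ in place of $2$.

Factorization in trace norm is a stronger property, because it also covers joint measurements on the
two regions. As in \cite{Bluhm}, we derive it from the decay of correlations by cutting the chain. We
use three cuts, which avoids any dependence on the dimensions. Let $\rho_-$, $\rho_+$ and $\rho_{-+}$
be the reduced states on the sites $\le0$, on the sites $\ge n$, and on their union. Put
$r=\lfloor vn/\xi\rfloor$, so that $6r<n$. We assume $r\ge1$, since otherwise the bound (\ref{fact})
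below is trivial.

Remove the bonds $r$, $3r$ and $n-r-1$ in turn. Let $\gamma_1,\dots,\gamma_4$ be the canonical states
of the four pieces and $\Gamma$ their product. Let $W_1,W_2,W_3$ be the operators
$\eta_r^\dagger\eta_r$ of the three bonds. They act on the disjoint windows $[1,2r]$, $[2r+1,4r]$ and
$[n-2r,n-1]$. For any $F$ of unit norm on the two outer regions, (\ref{qbp}) and (\ref{qbpbounds}) give
\begin{equation}\label{threecuts}
\big|z\bra F\ket-\Gamma(FW_1W_2W_3)\big|\le6e^{5K/2}\epsilon_r=12\,e^{4K-r/v},
\end{equation}
where $z\ge e^{-3K}$ is the ratio of the uncut to the cut partition sum.

The state $\gamma_3$ enters only through its two end segments of length $r$, which are a distance
$n-6r$ apart. Replace it by the product of its marginals on these segments. This turns
$\Gamma(FW_1W_2W_3)$ into a positive functional $\nu(F)$ that is a product over the two outer regions.

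To bound the change, write $\|O\|_\gamma^2=\gamma(O^\dagger O)$ and expand
$W_1=\sum_aE_a\otimes O_a$. Here the $E_a$ act on $[1,r]$ with
$\gamma_1(E_a^\dagger E_{a'})=\delta_{aa'}$, and the $O_a$ act on $[r+1,2r]$. Then
$\sum_a\|O_a\|_{\gamma_2}^2=\Gamma(W_1^2)\le e^{2K}$. The operators
$\hat O_a=\Tr_2(\gamma_2W_2O_a)$ obey $\|\hat O_a\|\le e^K\|O_a\|_{\gamma_2}$, by the Cauchy-Schwarz
inequality applied to their matrix elements. The change equals $(\gamma_1\otimes\gamma_4)(FY)$, where
\[
Y=\sum_aE_a\otimes Y_a,\qquad
Y_a=\Tr_3(\gamma_3\hat O_aW_3)-\gamma_3(\hat O_a)\Tr_3(\gamma_3W_3).
\]
Every matrix element of $Y_a$ is a covariance in $\gamma_3$, so (\ref{cov}) yields
$\|Y_a\|\le8e^{2K-(n-6r)/\xi_0}\|O_a\|_{\gamma_2}$. Consequently
\begin{equation}\label{hilbert}
|(\gamma_1\otimes\gamma_4)(FY)|\le\|Y\|_{\gamma_1\otimes\gamma_4}
=\Big(\sum_a\|Y_a\|_{\gamma_4}^2\Big)^{1/2}\le8\,e^{3K-(n-6r)/\xi_0}.
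\end{equation}

Our choice of $r$ gives $r/v\ge n/\xi-1/6$ and $(n-6r)/\xi_0\ge n/\xi$. Equations (\ref{threecuts})
and (\ref{hilbert}) thus imply $\|\rho_{-+}-\nu/z\|_1\le\zeta\equiv18\,e^{7K-n/\xi}$. After
normalization, $\nu$ is within $2\zeta$ of $\rho_{-+}$, and its factors are within $2\zeta$ of $\rho_-$
and $\rho_+$. Hence
\begin{equation}\label{fact}
\tfrac12\|\rho_{-+}-\rho_-\otimes\rho_+\|_1\le3\zeta\le e^{11K-n/\xi}.
\end{equation}

\subsection{Margin Required for a Local Temperature}

Choose $N_G$ disjoint groups of consecutive sites. Let $C_\mu$ be the core of group $\mu$ for margin
$n$. Let $\gamma_{C_\mu}$ be the canonical state of the isolated group at the global temperature,
reduced to $C_\mu$.

Deleting all sites to the left of a group is a change of environment. By (\ref{decay}) it moves the
state of the core by at most $\frac43e^{-(n+1)/\xi}$ in trace distance. Deleting the sites to the right
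costs the same. Different cores are more than $2n$ apart, so (\ref{fact}) splits them off one at a
time. This completes the proof of the main result.

\medskip
\noindent\textbf{Theorem.} \emph{There is a length $\xi$, depending only on $K=\max(1,\beta J)$, with}
\begin{equation}\label{result_xi}
\xi\le180\,K^2e^{2K}\quad\text{for all }K,\qquad
\xi=\tfrac12e^{2K}\left[1+O\!\left(\frac{\ln^8K}{K}\right)\right]\quad\text{for }K\to\infty,
\end{equation}
\emph{such that every chain (\ref{ham}) has the following properties. Hermitian observables on the
sites $\le0$ and $\ge n$ satisfy}
\begin{equation}\label{result_cov}
|\bra O_-O_+\ket-\bra O_-\ket\bra O_+\ket|\le2\,\|O_-\|\,\|O_+\|\,e^{-n/\xi}.
\end{equation}
\emph{The core of each group satisfies}
\begin{equation}\label{result_local}
\tfrac12\|\rho_{C_\mu}-\gamma_{C_\mu}\|_1\le3\,e^{-(n+1)/\xi},
\end{equation}
\emph{so that $n_{min}\le\xi\ln(3/\delta)$ for $0<\delta<1$. The joint state of the cores satisfies}
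\begin{equation}\label{result_product}
\tfrac12\Big\|\rho_{C_1\cdots C_{N_G}}-\bigotimes_{\mu}\gamma_{C_\mu}\Big\|_1
\le N_G\left(3e^{-n/\xi}+e^{11K-2n/\xi}\right).
\end{equation}
\medskip

For a ring, suppose the sites of interest lie in an arc that leaves out $M$ sites. Merge the arc into
one site, and merge the remaining sites in pairs at equal distance from it. This gives an open chain
with bonds of norm at most $2K$. Opening the ring opposite the arc only changes the far end of that
chain. By (\ref{decay}), the state of the arc moves by at most $\frac43\exp[-M/2\xi(2K)]$. The theorem
therefore holds for rings in the limit $M\to\infty$.

% ---------------------------------------------------------------------------
\section{Ising Spin Chain\label{ising}}

The spin chains treated in \cite{HMH} have
\begin{equation}
H_i=-B\sigma_i^z,\qquad
I_i=-\frac{J_x}2\sigma_i^x\sigma_{i+1}^x-\frac{J_y}2\sigma_i^y\sigma_{i+1}^y ,
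\end{equation}
where we have restored the units of energy. Here $2J=|J_x|+|J_y|$. The theorem gives
$\xi\simeq\frac12\exp[\beta(|J_x|+|J_y|)]$ at low temperature, uniformly in the field $B$. We now show
that the general bound is attained. Throughout, $\beta J\ge1$.

\subsection{Vanishing field: $B=J_y=0$}

This is the classical Ising chain. Its bond variables $\sigma_i^x\sigma_{i+1}^x$ are independent with
mean $\tanh\beta J$, so that
\begin{equation}
\bra\sigma_0^x\sigma_n^x\ket=e^{-n/\xi_I},\qquad
\xi_I=-\frac1{\ln\tanh\beta J}=\tfrac12e^{2\beta J}\left[1+O(e^{-4\beta J})\right].
\end{equation}
As $\bra\sigma_i^x\ket=0$, neither (\ref{result_cov}) nor (\ref{fact}) can hold with a length below
$\xi_I$.

Now pin the spin just to the left of a group by a strong field along $x$. The first spin of the core
acquires the magnetization $e^{-(n+1)/\xi_I}$, whereas it has none in the isolated group. The trace
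distance is at least half this value. Together with (\ref{result_local}), we obtain
\begin{equation}\label{twosided}
\xi_I\ln\frac1{2\delta}-1\;\le\;n_{min}(T,\delta)\;\le\;\xi\ln\frac3\delta,\qquad
\lim_{T\to0}\frac{\xi}{\xi_I}=1 .
\end{equation}
Thus the ratio of $n_{min}$ to $\frac12e^{2\beta J}\ln(1/\delta)$ tends to one as $T$ and $\delta$ tend
to zero, at any relative rate.

\subsection{Homogeneous coupling with an edge field}

Restricting to homogeneous chains does not shorten the length. For $0<\epsilon\le J/2$, take $H_i=0$ and
\begin{equation}
I_i=-(J-\epsilon)\,\sigma_i^x\sigma_{i+1}^x+\epsilon\,(\sigma_i^x-\sigma_{i+1}^x-1).
\end{equation}
The eigenvalues are $-J$, $J$ and $J-4\epsilon$, so $\|I_i\|=J$. The one-site terms cancel except at the
ends. The magnetization therefore vanishes in the middle of a long chain. In a long isolated group, the
first spin of the core instead has
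\begin{equation}
|\bra\sigma^x\ket|=\tanh(\beta\epsilon)\,\tanh^n[\beta(J-\epsilon)].
\end{equation}
The case $n=0$ shows that a margin is needed for groups of any size. The decay length is asymptotically
$\frac12e^{2\beta J}e^{-2\beta\epsilon}$, which approaches (\ref{intro}) for small $\beta\epsilon$.

% ---------------------------------------------------------------------------
\section{Summary and Conclusions\label{conclusion}}

We have determined the length on which temperature is guaranteed to be local in a quantum chain with
bounded nearest neighbor interactions. Beyond a margin of $\xi\ln(3/\delta)$ sites, a group is described
by its own canonical state at the global temperature. The same length $\xi$ governs the decay of
correlations and the factorization into a product of group states. At low temperature it is
$\frac12e^{2\beta J}$. Noncommuting couplings, large subsystems, strong local fields and inhomogeneity
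cannot increase it asymptotically beyond the value for the classical Ising chain. Interactions of finite
range are included by merging sites into blocks, with $J$ the norm of the coupling between adjacent
blocks and distances counted in blocks.

The result is optimal over the class of all chains, and individual models can have much shorter lengths.
It does not contradict the power laws in $1/T$ estimated in \cite{HMH}, which refer to a different
criterion. The harmonic chain studied there has unbounded couplings and is not covered. For
$\beta J\ll1$ our bound is a constant, and the expansion of \cite{Kliesch} is better where it applies. We
have not optimized the factor $e^{11K}$ in (\ref{fact}) or the error term in (\ref{result_xi}). It
remains open whether the Ising length $\xi_I$ is an exact upper bound at every temperature.

% ---------------------------------------------------------------------------
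\appendix
\section{Localization of the Time Evolution\label{app_local}}

We derive standard estimates of Lieb-Robinson type \cite{LR,Osborne} with the constants we need. Let $O$
act on an interval and $O(t)=e^{iHt}Oe^{-iHt}$. Let $O_r(t)$ be evolved only with the terms of $H$ that
lie within distance $r\ge0$ of this interval. Then
\begin{equation}\label{lr}
\|O(t)-O_r(t)\|\le4K|t|\,\|O\|\,e^{a(|t|-r/v)}\qquad\text{for }0<a\le v .
\end{equation}

To see this, let $t\ge0$, let the interval end at site $0$, and let $O^{[m]}(t)$ evolve with the terms on
the sites $\le m$. For $m'>m\ge0$, Duhamel's formula gives
\[
\|O^{[m']}(t)-O^{[m]}(t)\|\le\int_0^t\big\|[I_m,O^{[m]}(u)]\big\|\,du\le x\|O\|,\qquad x=2Kt .
\]
For $m\ge1$, $I_m$ commutes with $O^{[m-1]}(u)$, so the integrand is at most
$2K\|O^{[m]}(u)-O^{[m-1]}(u)\|$. By induction, the left side is also at most $\|O\|x^{m+1}/(m+1)!$. Now
use
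\[
\min(1,x^m/m!)\le(e^{ex-m})^{a/v}\le e^{a(t-m/v)} .
\]
Truncating on the left as well gives a second, equal error. Negative times are treated in the same way,
and (\ref{lr}) follows.

For equation (\ref{qbp}), put $H(\lambda)=H-(1-\lambda)I_b$ with $0\le\lambda\le1$. Quantum belief
propagation \cite{Hastings,Capel} is the identity
\begin{equation}
\partial_\lambda e^{-H(\lambda)}=-\tfrac12\{\Phi_\lambda,e^{-H(\lambda)}\},\qquad
\Phi_\lambda=\int f(t)\,e^{iH(\lambda)t}I_b\,e^{-iH(\lambda)t}\,dt .
\end{equation}
Here $f(t)=\frac2\pi\ln\coth(\pi|t|/2)$ is the probability density with Fourier transform
$\tanh(\omega/2)/(\omega/2)$. Let $\eta$ be the solution at $\lambda=1$ of
$\partial_\lambda\eta=-\frac12\Phi_\lambda\eta$ with initial value $1$. Let $\eta_r$ be defined in the
same way from the Hamiltonian of the window. Since $\|\Phi_\lambda\|\le K$, we obtain (\ref{qbp}) and the
first bound in (\ref{qbpbounds}). Equation (\ref{lr}) with $a=1$ gives
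\[
\|\eta-\eta_r\|\le2K^2e^{K/2}e^{-(r-1)/v}\int f(t)\,|t|e^{|t|}\,dt .
\]
Because $|t|e^{|t|}\le(2/e)\cosh2t$, the integral is at most $(2/e)\tan1<1.15$. With $K^2\le0.55\,e^K$,
the second bound in (\ref{qbpbounds}) follows.

% ---------------------------------------------------------------------------
\section{Replacement of Weights by Boundary Potentials\label{app_pot}}

Let $K$ be large and $s,d$ as in (\ref{scales}). Let $A$ act on site $0$ and $B$ on the sites $\ge d$,
with $1\le A,B\le e^{5K}$. With the truncated evolutions of appendix \ref{app_local}, define
\begin{equation}
\bar A=\int\varphi(t)A_s(t)\,dt,\qquad \bar B=\int\varphi(t)B_s(t)\,dt,\qquad
\varphi(t)=\frac{\kappa}{\pi\cosh\kappa t},\qquad \kappa=K^{-2}.
\end{equation}
These operators again lie between $1$ and $e^{5K}$. They act on the sites $\le s$ and $\ge d-s$, and
therefore commute. We prove that
\begin{equation}\label{potentials}
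\ln\bra AB\ket=\ln\mathcal Z+O(1/K),\qquad
\mathcal Z=Z^{-1}\Tr\exp(-H+\ln\bar A+\ln\bar B).
\end{equation}
Since $\bar A$ does not depend on $B$, nor $\bar B$ on $A$, this can be applied to all four factors in
(\ref{cross}).

We write $\varepsilon$ for any bound of the form $\exp[-K^2/12+O(K)]$. Equation (\ref{lr}) with
$a=\kappa/2$ gives
\begin{equation}\label{replace}
\|A(t)-A_s(t)\|,\ \|B(t)-B_s(t)\|\le\varepsilon\,|t|e^{\kappa|t|/2}.
\end{equation}
Averaging such bounds with $\varphi$ costs only a power of $K$. In particular, $P=\bar A\bar B$ is within
$\varepsilon$ of
\[
P_0=\iint\varphi(t)\varphi(u)\,A(t)B(u)\,dt\,du .
\]
We also use that $\varphi$ is analytic for $|{\rm Im}\,t|<\pi/2\kappa$, with
\begin{equation}\label{shift}
\left|\frac{\varphi(t-i/2)}{\varphi(t)}-1\right|
=\left|\frac1{\cos(\kappa/2)-i\sin(\kappa/2)\tanh\kappa t}-1\right|\le0.6\,\kappa .
\end{equation}

\subsection{Time averaging preserves the correlation}

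The first step expresses the time dependence of a thermal correlation through a commutator, in the spirit
of \cite{HastingsFermi,KuwaharaSaito}. The function $g(z)=\bra A(z)B\ket$ is entire and bounded on
horizontal strips. Cyclicity of the trace gives
\[
h(t)\equiv g(t)-g(t-i)=\bra[A(t),B]\ket .
\]
By (\ref{replace}), $|h(t)|\le\varepsilon|t|e^{\kappa|t|/2}$. For real $u$, integrate
$[g(z)-g(0)]\,[\tanh\pi(z-u)-\coth\pi z]$ around the strip $-1\le{\rm Im}\,z\le0$. The singularities at
$0$ and $-i$ are removable, since $g(-i)=g(0)$. The pole at $u-i/2$ yields
\begin{equation}
g(u-i/2)-g(0)=\frac1{2i}\int h(t)\,[\coth\pi t-\tanh\pi(t-u)]\,dt .
\end{equation}
The modulus of the bracket is at most $2/(e^{2\pi|t|}-1)+2\min(1,e^{-2\pi(|t|-|u|)})$. Therefore
\[
|g(u-i/2)-g(0)|\le\varepsilon\,(1+|u|)^2e^{\kappa|u|/2}.
\]
A shift of the $t$ contour gives
$\bra P_0\ket=\iint\varphi(t-i/2)\varphi(u)\,g(t-u-i/2)\,dt\,du$, and $\int\varphi(t-i/2)\,dt=1$. With
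(\ref{shift}) we conclude that
\begin{equation}\label{static}
|\bra P\ket-\bra AB\ket|\le\varepsilon .
\end{equation}
Both numbers are at least $1$, so their logarithms also differ by at most $\varepsilon$.

\subsection{Comparison with the partition sum}

The Golden-Thompson inequality $\Tr e^{X+Y}\le\Tr(e^Xe^Y)$ gives $\mathcal Z\le\bra P\ket$. For the
converse we use the Gibbs variational principle,
\[
\ln\mathcal Z\ge\sigma(\ln P)-S(\sigma\|\rho),\qquad \sigma=\rho^{1/2}P\rho^{1/2}/\bra P\ket .
\]
Let $P=\sum_xp_x\Pi_x$ be the spectral decomposition. Then $\rho$ and $\sigma$ are mixtures of the same
states $\rho^{1/2}\Pi_x\rho^{1/2}/\bra\Pi_x\ket$, with weights $\bra\Pi_x\ket$ and
$p_x\bra\Pi_x\ket/\bra P\ket$. Monotonicity of the relative entropy gives the Hiai-Petz bound
\cite{HiaiPetz}, $S(\sigma\|\rho)\le\bra P\ln P\ket/\bra P\ket-\ln\bra P\ket$. Since $\|\ln P\|\le10K$,
\begin{equation}\label{reverse}
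0\le\ln\bra P\ket-\ln\mathcal Z\le\frac{10K}{\bra P\ket}\,\|\rho P-\rho^{1/2}P\rho^{1/2}\|_1 .
\end{equation}
Conjugation with $\rho^{1/2}$ is evolution by the time $i/2$. Shifting both contours, we find
\[
\rho P_0-\rho^{1/2}P_0\rho^{1/2}
=\iint\left[\varphi(t-\tfrac i2)\varphi(u-\tfrac i2)-\varphi(t)\varphi(u)\right]
\rho^{1/2}A(t)B(u)\rho^{1/2}\,dt\,du .
\]
By (\ref{shift}), the bracket has modulus at most $2\kappa\varphi(t)\varphi(u)$. At a total cost
$\varepsilon$ we replace $A(t)B(u)$ by the positive operator $A_s(t)B_s(u)$. The trace norm of
$\rho^{1/2}A_s(t)B_s(u)\rho^{1/2}$ is $\bra A_s(t)B_s(u)\ket$, and hence
\[
\|\rho P-\rho^{1/2}P\rho^{1/2}\|_1\le2\kappa\bra P\ket+\varepsilon .
\]
The right side of (\ref{reverse}) is thus at most $20/K+\varepsilon$. With (\ref{static}), this proves
(\ref{potentials}).

% ---------------------------------------------------------------------------
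\section{Free Energy of a Domain Wall\label{app_wall}}

We keep the scales (\ref{scales}). For $p,q\in\{0,1\}$ let $H^{pq}=H+U_p+V_q$, where the $U_p$ and $V_q$
are arbitrary Hermitian operators on the sites $\le s$ and $\ge d-s$, respectively. After merging these
end regions, each $H^{pq}$ belongs to the class (\ref{ham}). Let $Z_{pq}$ be its partition sum. We prove
that
\begin{equation}\label{wallZ}
\tilde D\equiv\ln\frac{Z_{00}Z_{11}}{Z_{01}Z_{10}}\le4K-2\ln\ell+O(K^{-1}\ln^8K).
\end{equation}
Together with (\ref{potentials}), this gives (\ref{wall}). We may assume
\begin{equation}\label{assume}
\tilde D\ge4K-\alpha,\qquad \alpha=2\ln\ell=O(\ln K),
\end{equation}
as there is nothing to prove otherwise. The indices $i,j$ will run over the $\ell$ bonds
$s+k,\dots,s+k+\ell-1$. Their windows $[j-k+1,j+k]$ avoid both end regions.

\subsection{Trial states}

Let $\tau^0$ and $\tau^1$ be the canonical states of $H^{00}$ and $H^{11}$. From their marginals we form
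states with a wall at bond $j$,
\begin{equation}
\sigma_j=\tau^0_{\le j}\otimes\tau^1_{>j},\qquad \tilde\sigma_j=\tau^1_{\le j}\otimes\tau^0_{>j}.
\end{equation}
The free energy $\mathcal F_{pq}(\sigma)=\sigma(H^{pq})-S(\sigma)$ has the minimum $-\ln Z_{pq}$. Hence,
for any states $\sigma$ and $\tilde\sigma$,
\begin{equation}\label{variational}
\tilde D\le\mathcal F_{01}(\sigma)+\mathcal F_{10}(\tilde\sigma)
-\mathcal F_{00}(\tau^0)-\mathcal F_{11}(\tau^1).
\end{equation}
For $\sigma_j$ and $\tilde\sigma_j$, all energies cancel except that of bond $j$. By subadditivity,
$S(\sigma_j)+S(\tilde\sigma_j)\ge S(\tau^0)+S(\tau^1)$. The right side of (\ref{variational}) is then at
most
\begin{equation}\label{energy}
4K-\sigma_j(K-I_j)-\tilde\sigma_j(K-I_j)-\tau^0(K+I_j)-\tau^1(K+I_j)\le4K .
\end{equation}
Inserting instead the uniform mixtures over $j$ gives
\begin{equation}\label{holevo}
\tilde D\le4K-\chi-\tilde\chi,\qquad
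\chi=S\Big(\frac1\ell\sum_j\sigma_j\Big)-\frac1\ell\sum_jS(\sigma_j),
\end{equation}
with $\tilde\chi$ defined likewise. It suffices to show that $\chi\ge\ln\ell-O(K^{-1}\ln^8K)$. The bound
for $\tilde\chi$ follows by exchanging the labels $0$ and $1$. We do so by constructing a measurement that
finds $j$ from $\sigma_j$.

Assumption (\ref{assume}) has two consequences. First, each of the four nonnegative terms subtracted in
(\ref{energy}) is at most $\alpha$. This remains true if $\sigma_j$ is replaced by the state
$\sigma_j^t$ obtained by evolving it with $H^{01}-I_j$, because that evolution conserves the entropy and
the energy without bond $j$. Thus
\begin{equation}\label{saturated}
\sigma_j^t(K-I_j)\le\alpha\quad\text{for all }t,\qquad \tau^p(K+I_j)\le\alpha .
\end{equation}
Second, let $Z_{pq}^{(j)}$ be the partition sum of $H^{pq}-I_j$. It factorizes into a left and a right
part, so $Z_{00}^{(j)}Z_{11}^{(j)}=Z_{01}^{(j)}Z_{10}^{(j)}$. Therefore $\tilde D$ is a signed sum of the
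four numbers $\ln(Z_{pq}/Z_{pq}^{(j)})$, each of which lies in $[-K,K]$. This forces
\begin{equation}\label{cutZ}
Z_{pp}^{(j)}/Z_{pp}\le e^{\alpha-K}.
\end{equation}

\subsection{Evolution over short times}

Define the unitaries
\begin{equation}
u_j^{pq}(t)=e^{i(H^{pq}-I_j)t}\,e^{-iH^{pq}t}.
\end{equation}
We show that they act on $\sigma_j$ almost as phases. Let $\psi=\sigma_j^{1/2}$,
$\phi=(\tau^0)^{1/2}$ and $w=\sqrt{2K\alpha}$, and let $\|\cdot\|_2$ be the Hilbert-Schmidt norm. For
Hermitian $M,M'$ and real $\lambda$, Duhamel's formula gives
\begin{equation}\label{duhamel}
\big\|(e^{-iMt}-e^{-i\lambda t}e^{-iM't})\psi\big\|_2
\le\left|\int_0^t\big\|(M-M'-\lambda)\,e^{-i\tilde Mu}\psi\big\|_2\,du\right| ,
\end{equation}
where $\tilde M$ may be taken to be either $M$ or $M'$. The same holds for $\phi$. Since
$(K\pm I_j)^2\le2K(K\pm I_j)$, equation (\ref{saturated}) yields
\begin{align}
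\big\|(e^{-iH^{01}t}-e^{-iKt}e^{-i(H^{01}-I_j)t})\psi\big\|_2&\le w|t|,\label{evol1}\\
\big\|(e^{-iH^{00}t}-e^{iKt}e^{-i(H^{00}-I_j)t})\phi\big\|_2&\le w|t|.\label{evol2}
\end{align}
We used $\tilde M=M'$ in the first line and $\tilde M=M$ in the second.

For $i<j$, the bond $I_i$ lies to the left of the cut. There $\sigma_j$ agrees with $\tau^0$, and
$H^{01}$ agrees with $H^{00}$. Hence
\[
\big\|(K+I_i)e^{-i(H^{01}-I_j)t}\psi\big\|_2=\big\|(K+I_i)e^{-i(H^{00}-I_j)t}\phi\big\|_2 .
\]
Combining this with (\ref{evol1}), (\ref{evol2}) and $\|(K+I_i)e^{-iH^{00}t}\phi\|_2\le w$, we get
\[
\big\|(K+I_i)e^{-iH^{01}t}\psi\big\|_2\le w(1+4K|t|).
\]
For $i>j$ the same bound follows by using $\tau^1$ and $H^{11}$. Equation (\ref{evol1}) and one more
application of (\ref{duhamel}) now give
\begin{equation}\label{phases}
\big\|(u_j^{01}(t)-e^{-iKt})\psi\big\|_2\le w|t|,\qquad
\big\|(u_i^{01}(t)-e^{iKt})\psi\big\|_2\le w(|t|+2Kt^2)\quad(i\ne j).
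\end{equation}

\subsection{Detection of the wall}

According to (\ref{phases}), cutting the bond at the wall releases an energy close to $K$, while cutting
any other bond costs about that much. We filter for the first case. Let $\mathbb E$ be the average over a
centered Gaussian time $t$ with standard deviation $t_0=K^{-1}\ln K$, and put
\begin{equation}
X_i^{pq}=\mathbb E\big[e^{iKt}u_i^{pq}(t)\big].
\end{equation}
Let $u_i$ and $X_i$ be defined in the same way from the Hamiltonian of the window $[i-k+1,i+k]$. They do
not depend on $p$ and $q$. The generator of $u_i^{pq}(t)$ is $I_i$ evolved with $H^{pq}-I_i$. Equation
(\ref{lr}) with $a=v$ therefore gives $\|u_i^{pq}(t)-u_i(t)\|\le2K^2t^2e^{v|t|-k+1}$. Since
$v^2t_0^2/2=18\ln^2K$ and $k\ge20\ln^2K$,
\begin{equation}\label{Xlocal}
\|X_i^{pq}-X_i\|=O(e^{-\ln^2K}).
\end{equation}
The operators $Q_i=X_i^\dagger X_i$ lie between $0$ and $1$. We estimate $\sigma_j(Q_i)=\|X_i\psi\|_2^2$
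in three cases, using (\ref{Xlocal}) each time.

\emph{At the wall.} Every unitary $U$ satisfies $1-{\rm Re}\,\sigma_j(U)=\frac12\|(U-1)\psi\|_2^2$. The
first bound in (\ref{phases}) gives
$\|X_j^{01}\psi\|_2\ge{\rm Re}\,\sigma_j(X_j^{01})\ge1-w^2t_0^2/2$. Thus
\begin{equation}\label{hit}
\sigma_j(1-Q_j)=O(K^{-1}\ln^3K).
\end{equation}

\emph{Near the wall.} For $i\ne j$, the second bound in (\ref{phases}) gives
$\|X_i^{01}\psi\|_2\le e^{-2\ln^2K}+w(t_0+2Kt_0^2)$. Thus
\begin{equation}\label{near}
\sigma_j(Q_i)=O(K^{-1}\ln^5K).
\end{equation}

\emph{Far from the wall.} For $|i-j|\ge k$, the window of $i$ lies on one side of the wall, so
$\sigma_j(Q_i)=\tau^p(Q_i)$ for $p=0$ or $p=1$. Let $|E\ket$ and $|E'\ket$ be eigenbases of $H^{pp}$ and
$H^{pp}-I_i$. Then
\[
\tau^p\big(X_i^{pp\,\dagger}X_i^{pp}\big)
=\sum_{E,E'}\frac{e^{-E}}{Z_{pp}}\,|\bra E'|E\ket|^2\,e^{-t_0^2(K+E'-E)^2}.
\]
The last factor is at most $e^{-\ln^2K}$ if $E'\ge E$, and at most $e^{E-E'}$ otherwise. The average of
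$e^{E-E'}$ is $Z_{pp}^{(i)}/Z_{pp}$, which is Jarzynski's identity for a sudden change
\cite{Jarzynski}. By (\ref{cutZ}), the sum is at most $e^{-\ln^2K}+e^{\alpha-K}$. Thus
\begin{equation}\label{far}
\sigma_j(Q_i)=O(e^{-\ln^2K}).
\end{equation}

The $Q_i$ need not commute. We combine them into the measurement with elements
$\Lambda_j=Q^{-1/2}Q_jQ^{-1/2}$, where $Q=\sum_iQ_i$. The inverse is taken on the support of $Q$, and the
remaining outcome counts as an error. Lemma 2 of Hayashi and Nagaoka \cite{HN} states that, for
$0\le Q_j\le1$ and $Q-Q_j\ge0$,
\[
1-\Lambda_j\le2(1-Q_j)+4(Q-Q_j).
\]
We use (\ref{near}) for the fewer than $2k$ bonds with $0<|i-j|<k$, and (\ref{far}) for the others.
Together with (\ref{hit}), this bounds the error probability by
\begin{equation}
P_e=O\big(K^{-1}\ln^3K+kK^{-1}\ln^5K+\ell\,e^{-\ln^2K}\big)=O(K^{-1}\ln^7K).
\end{equation}
By Holevo's bound, $\chi$ is at least the mutual information between $j$ and the outcome. Fano's
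inequality \cite{NC} then gives
\begin{equation}
\chi\ge(1-P_e)\ln\ell-h_2(P_e)=\ln\ell-O(K^{-1}\ln^8K),
\end{equation}
where $h_2$ is the binary entropy. Inserting this and the same bound for $\tilde\chi$ into
(\ref{holevo}) proves (\ref{wallZ}).

% ---------------------------------------------------------------------------
\end{document}
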